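\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\overline D}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title{The Exact Minimax Risk for Conformal Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic minimax risk, including its constant, for estimating a conformal metric in uniform relative error. The data are $n$ samples from a $d$-standard measure of scale $L$ whose support has reach at least $\tau$. For every known conformal factor $f$ with Lipschitz logarithm, the risk is equivalent to $C_d\big((KL)^d\log n/n\big)^{2/(2d-1)}$, where $K=1/\tau+\operatorname{Lip}(\log f)$. The constant $C_d$ is given by two one-dimensional extremal problems, and $C_2=\frac1{16}\big(\frac{4\pi}{4+\pi}\big)^{2/3}$. It is attained by a shortest-path estimator that knows neither $d$ nor $L$ and answers a query in nearly quadratic time. We also prove that no estimator attains it for all $\tau$ at once.
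\end{abstract}

\section{Introduction}

This paper asks how accurately the distances in a domain of $\RR^N$ can be recovered from random points of the domain, when length is weighted by a known positive function.

\begin{definition}
Let $M\subset\RR^N$ be closed and path-connected, and let $f:\RR^N\to(0,\infty)$ be continuous. A Lipschitz path $\gamma$ has \emph{conformal length} $|\gamma|_f=\int f(\gamma)\|\dot\gamma\|$. The \emph{conformal distance} $D_{M,f}(x,y)$ is the infimum of $|\gamma|_f$ over paths in $M$ from $x$ to $y$. A minimizer is called a \emph{geodesic}.
\end{definition}

We work in the model of Taupin \cite{T}. Fix $N\ge2$, $d\ge2$ and $L,\tau\in(0,\infty)$. Let $\cM(d,L,\tau)$ be the set of probability measures $\mu$ on $\RR^N$ whose support $M$ is path-connected and has reach at least $\tau$, and which are \emph{$d$-standard} in the sense that open balls satisfy
\begin{equation}\label{eq:standard}
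\mu(B(x,r))\ge (r/L)^d\wedge1\qquad(x\in M,\ r>0).
\end{equation}
We assume that $\log f$ is Lipschitz and write $\lambda$ for its smallest Lipschitz constant. This covers the factors of \cite{T}, which are $\kappa$-Lipschitz and at least $f_{\min}$, so that $\lambda\le\kappa/f_{\min}$. For an estimator $\widehat D$ based on $n$ independent samples from $\mu$, set
\[
\cL_M(\widehat D)=\sup_{x\ne y\in M}\frac{|\widehat D(x,y)-D_{M,f}(x,y)|}{\widehat D(x,y)\vee D_{M,f}(x,y)},
\qquad
R_n(\widehat D;\tau)=\sup_{\mu\in\cM(d,L,\tau)}\EE\,\cL_M(\widehat D).
\]

The standard estimator is the shortest-path distance in a neighborhood graph. For $f=1$ it was analyzed in \cite{BSLT,AB,AJP} through the Hausdorff distance between the sample and the domain. Taupin extended this analysis to conformal metrics on sets of positive reach and obtained a risk of order $(\log n/n)^{1/d}$ \cite[Theorem 4.2]{T}. He also proved a minimax lower bound of order $n^{-1/(d-1/2)}$ for $f=1$ \cite[Theorem 4.6]{T}, and left the optimal rate open. Faster rates are available on smooth submanifolds \cite{ABL}. Our main result gives the minimax risk itself, up to a factor $1+o(1)$.

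\begin{theorem}\label{thm:main}
Let $K=1/\tau+\lambda$. As $n\to\infty$,
\[
\inf_{\widehat D}R_n(\widehat D;\tau)\sim\psi_n:=C_d\left((KL)^d\,\frac{\log n}{n}\right)^{\frac2{2d-1}},
\qquad
C_d=\frac{\Lambda_d}{2\big((2d-1)\beta_d\big)^{2/(2d-1)}},
\]
where $\Lambda_d$ and $\beta_d$ are defined in \eqref{eq:Lambda} and Definition~\ref{def:beta}. In particular
\[
C_2=\frac1{16}\Big(\frac{4\pi}{4+\pi}\Big)^{2/3}\approx0.091,\qquad \lim_{d\to\infty}C_d=\frac12 .
\]
A single estimator, depending on $\tau$ and $f$ only, attains this risk for all $d$ and $L$.
\end{theorem}

The conformal change thus multiplies the risk by exactly $(1+\tau\lambda)^{2d/(2d-1)}$ in the limit. No upper bound on $\mu$ is needed, whereas the estimator of \cite[Theorem 4.5]{T}, which also does not use $d$, is analyzed under Ahlfors regularity.

In Section~\ref{sec:paths} we bound the conformal distance in terms of any path that stays near the domain. The inequality interpolates between Federer's estimate for the projection \cite{F} and the leading term of the chord--arc bound of \cite{BLW}, and it produces $K$ and $\Lambda_d$. That a sup-norm minimax constant should come from a deterministic extremal problem is familiar from function estimation \cite{Ko,Do,KN}.

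In Section~\ref{sec:polygonal} we turn the inequality into a weighted graph whose metric never underestimates $D_{M,f}$. The weights measure how deep a vertex lies in a ball free of sample points, in the spirit of the $r$-convex hull \cite{CFP}. A small held-out sample is then used to center the error.

In Section~\ref{sec:random} we find how large an empty tube around a geodesic can be, which produces $\beta_d$ and the factor $2d-1$. Looking for sample points in thin strips is an idea from the study of random geometric graphs \cite{DMPP}. Our count of the relevant tubes is akin to cap coverings of convex bodies \cite{BL}. Theorem~\ref{thm:upper} is the resulting upper bound. The lower bound, Theorem~\ref{thm:lower}, refines the carving construction of \cite{T}, and it also shows that the constant cannot be attained without knowing $\tau$.

\paragraph{Conventions.} We write $D=D_{M,f}$, $S^r=\{z:\dist(z,S)<r\}$, and
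\[
\eps=(\log n/n)^{1/(2d-1)},\qquad \eta=1/\log\log n,\qquad h=\eta^3/K.
\]
Thus $\psi_n$ is a constant multiple of $\eps^2$. We always take $n$ large. The constants $c,C$, the symbols $O$ and $o$, and the threshold on $n$ may depend on $N,d,L,\tau,f$ and on parameters declared fixed. They never depend on $\mu$ or on the points and curves considered.

\section{Length of Paths Near the Domain}\label{sec:paths}

Let $M$ have reach at least $\tau$, which means that the nearest-point projection $\pi$ onto $M$ is well defined on $M^\tau$. We use two facts from \cite[Theorem 4.8]{F}. First, $\pi$ is $(1-r/\tau)^{-1}$-Lipschitz on $\{\dist(\cdot,M)\le r\}$ for $r<\tau$. Second, if $\rho=\dist(z,M)<\tau$ and $x\in M$, then $\langle z-\pi z,x-\pi z\rangle\le\rho\|x-\pi z\|^2/(2\tau)$. With $v=(1-\rho/\tau)(z-\pi z)/\rho$, or $v=0$ if $\rho=0$, the second fact gives
\begin{equation}\label{eq:support}
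\langle v,z-x\rangle+\frac{\|z-x\|^2}{2\tau}\ge\rho-\frac{\rho^2}{2\tau}\qquad(x\in M).
\end{equation}
Averaging \eqref{eq:support} over two points $x,y\in M$ shows that
\begin{equation}\label{eq:convex}
\dist\big((1-t)x+ty,M\big)\le t(1-t)\|x-y\|^2/\tau\qquad(0\le t\le1).
\end{equation}
If the distance on the left is at least $\tau$, then \eqref{eq:convex} still holds, because that distance is at most both $t\|x-y\|$ and $(1-t)\|x-y\|$.

Geodesics exist. By \cite[Proposition 2.4]{T}, if $f$ is $\kappa$-Lipschitz and at least $f_{\min}$ on $M$, they have reach at least $\min(\tau/2,f_{\min}/(8\kappa))$, hence curvature at most the inverse of this number. In our model $\operatorname{diam}M\le L$, so we may take $\kappa/f_{\min}\le\lambda e^{\lambda L}$. Put $\cT=\min(\tau/2,e^{-\lambda L}/(8\lambda))$, and call a unit-speed curve in $M$ \emph{tame} if its velocity is $1/\cT$-Lipschitz. All geodesics are tame.

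\begin{proposition}\label{prop:length}
There is an absolute constant $c_0>0$ with the following property. Let $0<\alpha\le1$, and let $b:[0,\ell]\to\RR^N$ be a unit-speed path between $x,y\in M$ such that $\rho(s):=\dist(b(s),M)\le c_0\alpha^2/K$ for all $s$. Then for every non-increasing Lipschitz function $p:[0,\ell]\to\RR$,
\begin{equation}\label{eq:length}
D(x,y)\le\int_0^\ell f(b)\Big[1+(1+\alpha)\Big((K+\dot p)_+\,\rho+\frac{p^2}2\Big)\Big].
\end{equation}
\end{proposition}

The choice $p=0$ corresponds to projecting $b$ onto $M$. The choice $p(s)=K(\ell/2-s)$ removes $\rho$ from the bound and gives
\begin{equation}\label{eq:short}
D(x,y)\le(1+K^2\ell^2/4)\,|b|_f\qquad\text{whenever }\ell\le c_0/K.
\end{equation}
The proof, in Appendix~\ref{app:length}, minimizes a penalized energy over paths in $M$ and perturbs the minimizer toward $b$.

The sample will control $\int\rho^{d-1}$, so we look for the best $p$ under a constraint on this integral. Define
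\begin{equation}\label{eq:Lambda}
\Lambda_d=\sup\left\{\frac{\int_0^1(U-\dot U^2/2)}{\big(\int_0^1U^{d-1}\big)^{2/(2d-1)}}\ :\ U\in H^1_0(0,1),\ U\ge0,\ U\ne0\right\}.
\end{equation}

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(i)] For all $\ell,m>0$ there is $p\in C^1[0,\ell]$, vanishing somewhere and with $-K\le\dot p\le0$, such that every $\rho\ge0$ with $\int_0^\ell\rho^{d-1}\le m$ satisfies
\[
\frac1\ell\int_0^\ell\Big((K+\dot p)\rho+\frac{p^2}2\Big)\le\Lambda_d(K^dm)^{2/(2d-1)}.
\]
\item[(ii)] The supremum \eqref{eq:Lambda} is attained by some $U\in C^2[0,1]$ with $-1\le\ddot U\le-c_d$, where $c_d>0$.
\item[(iii)] $\Lambda_2=3^{2/3}/8$, and $\Lambda_d\to1$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{app:profile}.

\section{Polygonal Approximation from Above}\label{sec:polygonal}

\subsection{Weighted Chains}

To use Proposition~\ref{prop:length} we need an observable upper bound on the distance to $M$.

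\begin{definition}
The \emph{depth} of $z\in\RR^N$ with respect to a finite set $X$ is
\[
\rho_X(z)=\max_{\|v\|\le1}\ \min_{x\in X}\Big(\langle v,z-x\rangle+\frac{\|z-x\|^2}{2\tau}\Big)\ge0 .
\]
\end{definition}

Let $X\subset M$. Then $\rho_X$ is $O(1)$-Lipschitz on $M^\tau$, and on this set \eqref{eq:support} gives
\begin{equation}\label{eq:depth}
\dist(z,M)-\frac{\dist(z,M)^2}{2\tau}\le\rho_X(z)\le\dist(z,X)+\frac{\dist(z,X)^2}{2\tau}.
\end{equation}

We discretize both $b$ and $p$ with the multiscale grids
\[
G_k=\bigcup_{0\le j\le\log_2n}2^{-j}h\,\{z\in\eta^4\ZZ^k:\|z\|\le1\},\qquad k\in\{1,N\}.
\]
They have $(\log n)^{1+o(1)}$ points. For each $r\in[h/n,h/2]$, the grid $G_k$ contains all points of norm at most $2r$ of a cubic lattice of mesh at most $4\eta^4r$. Let $w_f(z,z')$ denote the conformal length of the segment $[z,z']$.

\begin{definition}\label{def:chain}
A \emph{chain} over $X$ from $x$ to $y$ is a sequence $(z_i,p_i)_{0\le i\le k}$ in $\RR^N\times\RR$, with $k\ge1$ and $l_i=\|z_{i+1}-z_i\|$, such that:
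\begin{itemize}
\item $z_0=x$, $z_k=y$, and $(z_i,p_i)\in(X+G_N)\times G_1$ for $0<i<k$;
\item $l_i\le h$ and $0\le p_i-p_{i+1}\le2Kl_i$ on every edge;
\item $p_i-p_{i+1}=Kl_i$ on the first and last edges, with $p_0=0$ if $k=1$.
\end{itemize}
Its weight is the sum, over the edges with $l_i>0$, of
\[
w_f(z_i,z_{i+1})\Big[1+(1+\eta)\Big(\Big(K-\frac{p_i-p_{i+1}}{l_i}\Big)_+\rho_i+\frac{p_i^2\vee p_{i+1}^2}2\Big)+\frac{K^2l_i^2}\eta\Big],
\]
where $\rho_i=\rho_X(z_i)\vee\rho_X(z_{i+1})$. The least weight of such a chain is denoted $\oD_X(x,y)$, and is $+\infty$ if there is no chain.
\end{definition}

\begin{proposition}\label{prop:valid}
Let $X\subset M$ and $x,y\in M$. Every chain over $X$ from $x$ to $y$ has weight at least
\[
D(x,y)+\frac{K^2}{2\eta}\sum_iw_f(z_i,z_{i+1})\,l_i^2 .
\]
In particular $\oD_X\ge D$ on $M\times M$.
\end{proposition}

This follows from Proposition~\ref{prop:length} applied to the polygon of the chain; see Appendix~\ref{app:valid}.

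\subsection{Centering the Error}

Set
\[
E(x,y)=\log\frac{\oD_X(x,y)}{D(x,y)}\ge0,\qquad\Delta=\sup_{x\ne y\in M}E(x,y).
\]
Since the error has one sign, multiplying $\oD_X$ by $e^{-\Delta/2}$ would halve it. We estimate $\Delta$ by comparison with an independent subsample.

\begin{definition}\label{def:estimator}
Let $Y$ consist of the last $\lceil\eta n\rceil$ sample points and $X$ of the others. Let $\widehat\Delta$ be the maximum of $0$ and of $\log(\oD_X(x,y)/\oD_Y(x,y))$ over the pairs $x\ne y\in Y$ for which both distances are finite. The estimator is
\[
\widehat D_n=e^{-\widehat\Delta/2}\,\oD_X,
\]
with infinite values replaced by the Euclidean distance.
\end{definition}

Neither $d$ nor $L$ enters this definition. For the running time, fix $N$ and count an evaluation of $w_f$ as one operation. Chains are paths in a directed graph with $n(\log n)^{2+o(1)}$ vertices. Each depth is the value of a convex program in $N$ variables, which the ellipsoid method finds within $1/n$ in $n(\log n)^{O(1)}$ operations. Such an error changes the weights by a negligible factor $1+O(1/n)$. With Dijkstra's algorithm, $\widehat\Delta$ is computed once in $n^3(\log n)^{O(1)}$ operations, and each query then takes $n^2(\log n)^{O(1)}$.

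\section{Estimation from Random Samples}\label{sec:random}

From now on $\mu\in\cM(d,L,\tau)$, and $X,Y$ are as in Definition~\ref{def:estimator}. The open offsets of segments, which include the open balls, are semialgebraic of bounded complexity and so have finite VC dimension. By the $\epsilon$-net theorem \cite{HW}, there is $C_0=C_0(N)$ such that the event
\[
\Omega=\{\text{every such set of mass at least }C_0\eps^{2d-1}\text{ meets }X\}
\]
has probability at least $1-1/n$. Recall that $\eps^{2d-1}=\log n/n$.

\subsection{Empty Tubes}

By \eqref{eq:depth}, a curve along which the depth is large is surrounded by a tube without sample points. The next constant gives the least possible mass of a thin tube.

\begin{definition}\label{def:beta}
Let $\beta_d$ be the infimum of the total masses of the measures $\nu$ on $[0,1]$ such that
\begin{equation}\label{eq:beta}
\int2\sqrt{\big(r^2-(t-a)^2\big)_+}\dd\nu(t)\ge r^d\qquad\text{for all }a\ge0,\ r>0\text{ with }a+r\le1.
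\end{equation}
\end{definition}

The integral is the mass of a disc of radius $r$ under the product of Lebesgue measure and $\nu$ on the strip $\RR\times[0,1]$.

\begin{lemma}\label{lem:beta}
We have $\beta_2=\frac14+\frac1\pi$, and $\frac12\le\beta_d\le\frac12+2^{-d}\big(\frac4\pi-1\big)$ for all $d\ge2$.
\end{lemma}

\begin{lemma}\label{lem:tube}
For every $\xi\in(0,1)$ there is $\xi'>0$ such that every tame curve $\omega$ of length $l\le\xi'$ and every $r\le\xi'l$ satisfy
$\mu(\omega^r)\ge(1-\xi)\beta_dL^{-d}r^{d-1}l$.
\end{lemma}

The proofs are in Appendices~\ref{app:beta} and~\ref{app:tube}. The \emph{$\theta$-inner part} of a curve parameterized by $[0,\ell]$ is the possibly empty interval $I_\theta=[\theta\eps,\ell-\theta\eps]$. Put
\[
m_*=\frac{L^d}{(2d-1)\beta_d},\qquad\text{so that}\qquad 2\psi_n=\Lambda_d\big(K^dm_*\eps^{2d-1}\big)^{2/(2d-1)}.
\]

\begin{proposition}\label{prop:depth}
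Fix $0<\theta\le1\le A$.
\begin{enumerate}
\item[(i)] On $\Omega$, for every tame curve $\gamma$, the function $\rho_X\circ\gamma$ is $O(\eps^2)$ and $O(\eps)$-Lipschitz on $I_\theta$.
\item[(ii)] With probability $1-o(1)$, every tame curve $\gamma$ of length at most $A\eps$ satisfies
\[
\int_{I_\theta}\rho_X(\gamma)^{d-1}\le(m_*+\theta)\,\eps^{2d-1}.
\]
\end{enumerate}
\end{proposition}

A union bound over all tubes would give the wrong constant in (ii). However, a curve can have depth of order $\eps^2$ only where $M$ looks like a sharp edge. Sharp edges have large normal cones, and a volume argument confines them to $O(1/\eps)$ cylinders of length $O(\eps)$ and radius $O(\eps^2)$. The union bound therefore costs only $\log(1/\eps)\sim\log n/(2d-1)$. The proof is in Appendix~\ref{app:depth}.

\subsection{Convergence of the Estimator}

\begin{proposition}\label{prop:Delta}
On $\Omega$ we have $\Delta=O(\eps^2)$. Moreover, for every fixed $\xi>0$ there are constants $0<a<A$ and an event $\Omega_\xi\subset\Omega$, determined by $X$ and of probability $1-o(1)$, on which:
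\begin{enumerate}
\item[(i)] $\Delta\le2\psi_n+\xi\eps^2$;
\item[(ii)] if $E(x,y)>\xi\eps^2$, the geodesics from $x$ to $y$ have length in $[a\eps,A\eps]$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:holdout}
We have $0\le\widehat\Delta\le\Delta$, and $\PP(\widehat\Delta<\Delta-\xi\eps^2)=o(1)$ for every fixed $\xi>0$.
\end{proposition}

The first result is obtained by running a chain along a geodesic, with $p$ given by Lemma~\ref{lem:profile}. The second holds although $Y$ is much smaller than $X$. The factor $\log n$ in $\Delta$ comes from taking the worst location, and $Y$ is independent of that location, so $\oD_Y$ is much more accurate there than $\oD_X$. The proofs are in Appendices~\ref{app:Delta} and~\ref{app:holdout}.

\begin{theorem}\label{thm:upper}
For all $d\ge2$ and $L>0$, we have $R_n(\widehat D_n;\tau)\le(1+o(1))\psi_n$.
\end{theorem}

\begin{proof}
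On $\Omega$, the function $\log(\widehat D_n/D)$ takes values in $[-\widehat\Delta/2,\Delta-\widehat\Delta/2]$, so
$\cL_M(\widehat D_n)\le\Delta-\widehat\Delta/2=O(\eps^2)$.
By the two propositions this is at most $\psi_n+\xi\eps^2$ with probability $1-o(1)$. The loss never exceeds $1$, and $\PP(\Omega^c)\le1/n=o(\eps^2)$. Take expectations and let $\xi\to0$.
\end{proof}

\subsection{Minimax Lower Bound}

\begin{theorem}\label{thm:lower}
Let $\tau\le\tau'<\infty$ satisfy $1/\tau-1/\tau'\le c_dK$, with $c_d$ from Lemma~\ref{lem:profile}. Then
\[
\inf_{\widehat D}\big(R_n(\widehat D;\tau')+R_n(\widehat D;\tau)\big)\ge(2-o(1))\psi_n,
\]
where $K$ and $\psi_n$ are those associated with $\tau$.
\end{theorem}

The case $\tau'=\tau$, together with Theorem~\ref{thm:upper} and Lemmas~\ref{lem:profile} and~\ref{lem:beta}, proves Theorem~\ref{thm:main}. For $\tau'>\tau$, the minimax risk at $\tau'$ is asymptotically a fixed fraction of $\psi_n$, smaller than $1$. Hence \emph{no estimator is asymptotically minimax at both $\tau$ and $\tau'$}, however close the two values are.

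The proof, in Appendix~\ref{app:lower}, uses a planar domain whose boundary is a row of caps shaped like the extremal function $U$. Each cap carries almost the least mass that \eqref{eq:standard} allows, and the domain is placed where $\log f$ is steepest. Removing one cap, chosen at random, changes a distance by a relative amount close to $2\psi_n$ and cannot be detected.

\section{Conclusion}

The minimax risk depends on the reach and on the conformal factor only through $1/\tau+\operatorname{Lip}(\log f)$, and its leading term is the same in every fixed ambient dimension $N\ge2$. Adaptation to $d$ and $L$ is free, while adaptation to $\tau$ is not. The results are asymptotic, and we have not quantified the $o(1)$ terms. For $d>2$ we know $C_d$ only through its variational definition. The least favorable supports that we construct are planar for every $d$, so smaller models, such as Ahlfors regular measures with prescribed constants, may have a smaller constant.

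\begin{thebibliography}{99}
\bibitem{ABL} E.~Aamari, C.~Berenfeld, C.~Levrard. Optimal reach estimation and metric learning. \emph{Ann. Statist.} 51 (2023).
\bibitem{AB} C.~Aaron, O.~Bodart. Convergence rates for estimators of geodesic distances and Fr\'echet expectations. \emph{J. Appl. Probab.} 55 (2018).
\bibitem{AJP} E.~Arias-Castro, A.~Javanmard, B.~Pelletier. Perturbation bounds for Procrustes, classical scaling, and trilateration, with applications to manifold learning. \emph{J. Mach. Learn. Res.} 21 (2020).
\bibitem{BL} I.~B\'ar\'any, D.~G.~Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988).
\bibitem{BSLT} M.~Bernstein, V.~de Silva, J.~C.~Langford, J.~B.~Tenenbaum. Graph approximations to geodesics on embedded manifolds. Technical report, Stanford University, 2000.
\bibitem{BLW} J.-D.~Boissonnat, A.~Lieutier, M.~Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3 (2019).
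\bibitem{CFP} A.~Cuevas, R.~Fraiman, B.~Pateiro-L\'opez. On statistical properties of sets fulfilling rolling-type conditions. \emph{Adv. Appl. Probab.} 44 (2012).
\bibitem{DMPP} J.~D\'iaz, D.~Mitsche, G.~Perarnau, X.~P\'erez-Gim\'enez. On the relation between graph distance and Euclidean distance in random geometric graphs. arXiv:1404.4757.
\bibitem{Do} D.~L.~Donoho. Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \emph{Probab. Theory Related Fields} 99 (1994).
\bibitem{F} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{HW} D.~Haussler, E.~Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2 (1987).
\bibitem{Ko} A.~P.~Korostelev. An asymptotically minimax regression estimator in the uniform norm up to exact constant. \emph{Theory Probab. Appl.} 38 (1993).
\bibitem{KN} A.~Korostelev, M.~Nussbaum. The asymptotic minimax constant for sup-norm loss in nonparametric density estimation. \emph{Bernoulli} 5 (1999).
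\bibitem{T} J.~Taupin. Estimation of conformal metrics. arXiv:2602.16466, 2026.
\end{thebibliography}

\appendix

\section{Intermediate Results}

\subsection{The Extremal Profile}\label{app:profile}

We prove Lemma~\ref{lem:profile}. Let $Q(U)$ be the quotient in \eqref{eq:Lambda}. For $u(s)=K\ell^2U(s/\ell)$, a change of variables gives
\begin{equation}\label{eq:scaling}
\frac1\ell\int_0^\ell\Big(Ku-\frac{\dot u^2}2\Big)=Q(U)\Big(K^d\int_0^\ell u^{d-1}\Big)^{2/(2d-1)}.
\end{equation}

(i) The concave functional $\int(Ku-\dot u^2/2)$ has a maximizer $u$ on the weakly closed convex set $\{u\in H_0^1(0,\ell):u\ge0,\ \int u^{d-1}\le m\}$. Small bumps have positive value, so $u\ne0$. By Lagrange duality there is $\alpha\ge0$, with $\alpha(\int u^{d-1}-m)=0$, such that $u$ maximizes $\int(G(u)-\dot u^2/2)$ over all $u\ge0$, where $G(t)=Kt-\alpha t^{d-1}/(d-1)$.

We have $G'(\max u)\ge0$, since otherwise truncating $u$ slightly below its maximum would increase the value. As $G$ is concave, $G'(u)\ge0$ everywhere. Nonnegative variations give $-\ddot u\ge G'(u)\ge0$ as distributions. So $u$ is concave and positive on $(0,\ell)$, and two-sided variations give $-\ddot u=G'(u)$. Thus $u\in C^2[0,\ell]$ and $K+\ddot u=\alpha u^{d-2}$. If $G'(\max u)$ were zero, uniqueness for this equation would make $u$ constant. Hence $-K\le\ddot u<0$ on $[0,\ell]$.

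Take $p=\dot u$. H\"older's inequality gives
\[
\int(K+\ddot u)\rho\le\alpha m=\int(K+\ddot u)u=\int(Ku-\dot u^2).
\]
Add $\int p^2/2$ and apply \eqref{eq:scaling}.

(ii) A maximizing sequence for $Q$ has positive numerators, so it is bounded in $H_0^1$. A subsequence converges weakly and uniformly. Its limit $U$ is nonzero because $Q(V)\le\|V\|_{L^{d-1}}^{1/(2d-1)}$ for all $V$, and it is a maximizer by semicontinuity. It solves the problem in (i) with $K=\ell=1$ and $m=\int U^{d-1}$, which gives the bounds on $\ddot U$.

(iii) For $d=2$, $\ddot U$ is constant. If $U=a\,s(1-s)/2$, then $Q(U)=\frac{a(2-a)}{24}(12/a)^{2/3}$. The maximum is $3^{2/3}/8$, reached at $a=1/2$. For general $d$, take $K=1$ and $\int u^{d-1}\le1$. The left side of \eqref{eq:scaling} is then at most $\min(\ell^2/24,\ell^{-1/(d-1)})\le1$, so $\Lambda_d\le1$. It tends to $1$ as $d\to\infty$ for $\ell=d$ and $u(s)=d^{-1/(d-1)}\min(1,s,d-s)$.\qed

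\subsection{The Tube Constant}\label{app:beta}

We prove Lemma~\ref{lem:beta}. The case $(a,r)=(0,1)$ of \eqref{eq:beta} gives $\beta_d\ge1/2$.

Let $d=2$ and $0\le t_0<t_1\le1$. Integrating \eqref{eq:beta} over $a\in[t_0+r,t_1-r]$ gives $\pi\nu((t_0,t_1))\ge t_1-t_0-2r$. Letting $r\to0$ shows that $\nu=\mathrm dt/\pi+\nu'$ with $\nu'\ge0$. The case $(0,1)$ then forces $\nu'$ to have mass at least $1/4$.

Conversely, $\nu_2=\mathrm dt/\pi+\delta_0/4$ satisfies \eqref{eq:beta}. This is clear if $a\ge r$. If $a<r$, put $c=\sqrt{r^2-a^2}\le1$. The part of the disc outside the strip has area at most $\pi c^2/2$, and the atom contributes $c/2\ge c^2/2$.

For general $d$, put $\alpha=2^{2-d}$ and $\nu=\alpha\nu_2+(1-\alpha)\delta_0/2$, which has the announced mass. Since $r^2-a^2\ge2r-1$, the integral in \eqref{eq:beta} is at least $\alpha r^2+(1-\alpha)(2r-1)_+$. This is at least $r^d$ for $r\le1/2$. It is so on $[1/2,1]$ as well, because $r^d-\alpha r^2$ is convex there, with end values $0$ and $1-\alpha$.\qed

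\subsection{Mass of a Thin Tube}\label{app:tube}

We prove Lemma~\ref{lem:tube}. Suppose that it fails along a sequence $(\mu_k,\omega_k,r_k)$ with lengths $l_k\to0$ and $r_k/l_k\to0$. Let $H=2/\xi$. There are $(1-o(1))l_k/(2Hr_k)$ disjoint balls of radius $Hr_k$ centered on $\omega_k$, at arc-length at least $\sqrt{r_kl_k}$ from its ends. One of them, $B_k$, satisfies
\[
\mu_k(B_k\cap\omega_k^{r_k})\le(1-\xi+o(1))\,2H\beta_d(r_k/L)^d.
\]
Move its center to $0$, turn the tangent there to the basis vector $e_1$, dilate by $1/r_k$, and multiply the measure by $(L/r_k)^d$.

The curves converge locally to the line $\RR e_1$. Along a subsequence, the supports converge in the Kuratowski sense to a closed set, which is convex by \eqref{eq:convex}. It therefore equals $\RR e_1+P$ for a closed convex set $P\subset e_1^\perp$ containing $0$. We may also assume that the measures, restricted to the images of $B_k\cap\omega_k^{r_k}$, converge weakly to a measure $\mu_\infty$ of mass at most $(1-\xi)2H\beta_d=2(H-2)\beta_d$.

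Suppose that $P$ contains no unit vector. Then it is a compact subset of the open unit ball. For large $k$, all of the support in $B_k$ lies in the tube, and \eqref{eq:standard} gives $\mu_\infty$ a mass at least $H^d\ge2H$. This is impossible, since $\beta_d<1$.

So $P$ contains a unit vector $e_2$. For $|s|\le H-1$, $a\ge0$ and $a+r\le1$, the ball $B(se_1+ae_2,r)$ is centered in the limit support and lies in $B(se_1,1)$. Applying \eqref{eq:standard} and weak convergence to slightly smaller closed balls shows that its $\mu_\infty$-mass is at least $r^d$. Integrating over $s$ gives
\[
\int2\sqrt{\big(r^2-(\langle z,e_2\rangle-a)^2\big)_+}\dd\mu_\infty(z)\ge2(H-1)r^d.
\]
Replacing $\langle z,e_2\rangle$ by the nearest point of $[0,1]$ can only increase the integrand. An image of $\mu_\infty/(2(H-1))$ thus satisfies \eqref{eq:beta}. So $\mu_\infty$ has mass at least $2(H-1)\beta_d$, a contradiction.\qed

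\section{Deterministic Technical Proofs}

\subsection{The Length Inequality}\label{app:length}

We prove Proposition~\ref{prop:length}. All constants in this proof are absolute. Let $\zeta=c\alpha$, with $c$ small, and $c_0=c^2/2$, so that $K\rho\le\zeta^2/2$. Put $F=f\circ b$ and $a=\lambda+\alpha K/4$. Consider
\[
J(\sigma)=\int_0^\ell F\Big(\frac{1+\|\dot\sigma\|^2}2+a\|b-\sigma\|\Big)
\]
on the $H^1$ paths $\sigma:[0,\ell]\to M$ from $x$ to $y$ with $K\|b-\sigma\|\le\zeta^2$ everywhere. This set is weakly closed and contains $\pi\circ b$, so $J$ has a minimizer $\sigma$. Write $g=b-\sigma$ and $u=\|g\|$. Then $u\ge\rho$, $|\dot u|\le\|\dot g\|$, and $u$ vanishes at both ends.

\paragraph{First variation.} Let $\chi=\rho+4u^2/\tau$, so that $\chi\le2u$ and $K\chi\le\zeta^2$. For $t\in[0,1]$, the point $\sigma+tg$ is within $t\rho$ of $(1-t)\sigma+t\pi(b)$, and $\|\sigma-\pi(b)\|\le2u$. By \eqref{eq:convex}, $\dist(\sigma+tg,M)\le t\chi$. Hence $\sigma_t=\pi(\sigma+tg)$ satisfies
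\[
\|b-\sigma_t\|\le(1-t)u+t\chi,\qquad\|\dot\sigma_t\|\le\frac{\|\dot\sigma+t\dot g\|}{1-t\chi/\tau}\quad\text{a.e.}
\]
In particular $\sigma_t$ is admissible. Insert these bounds into $J(\sigma_t)\ge J(\sigma)$ and differentiate at $t=0$:
\[
0\le\int F\big(\langle\dot\sigma,\dot g\rangle+\|\dot\sigma\|^2\chi/\tau-au+a\chi\big).
\]
Since $2\langle\dot\sigma,\dot g\rangle=1-\|\dot\sigma\|^2-\|\dot g\|^2$, this reads
\begin{equation}\label{eq:variation}
J(\sigma)\le\int F\Big(1-\frac{\|\dot g\|^2}2+\Big(\frac{\|\dot\sigma\|^2}\tau+a\Big)\chi\Big).
\end{equation}

\paragraph{Error terms.} Let $V=Ku+\|\dot g\|^2+p^2$. As $Ku\le\zeta^2$, each of $Ku\|\dot g\|$, $Ku\|\dot g\|^2$, $(Ku)^2$ and $Ku|p|$ is at most $\zeta V$. Using $\|\dot\sigma\|\le1+\|\dot g\|$, we get
\begin{align*}
(\|\dot\sigma\|^2/\tau+a)\chi&\le(1+\alpha/4)K\rho+O(\zeta)V,\\
e^{\lambda u}\|\dot\sigma\|&\le(1+\|\dot\sigma\|^2)/2+\lambda u+O(\zeta)V.
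\end{align*}
Since $f(\sigma)\le Fe^{\lambda u}$, these bounds and \eqref{eq:variation} yield
\begin{equation}\label{eq:primal}
D(x,y)\le|\sigma|_f\le\int F\Big(1+\Big(1+\frac\alpha4\Big)K\rho-\frac{\|\dot g\|^2}2-\frac\alpha4Ku+O(\zeta)V\Big).
\end{equation}

\paragraph{The function $p$.} From $\dot p\le0$ and $u\ge\rho$ we get $K\rho\le(K+\dot p)_+\rho-\dot pu$. Since $|\dot F|\le KF$, integration by parts gives $-\int F\dot pu\le\int F(|p|\,\|\dot g\|+\zeta V)$. Moreover, $(1+\alpha/4)^3\le1+61\alpha/64$, so
\[
\Big(1+\frac\alpha4\Big)|p|\,\|\dot g\|\le\frac{(1+\alpha/4)^3}2p^2+\frac{\|\dot g\|^2}{2(1+\alpha/4)}
\le\frac{1+\alpha}2p^2+\frac{\|\dot g\|^2}2-\frac\alpha{50}\big(p^2+\|\dot g\|^2\big).
\]
The right side of \eqref{eq:primal} is therefore at most that of \eqref{eq:length} plus $(O(\zeta)-\alpha/50)\int FV$. The last term is nonpositive if $c$ is small enough.\qed

\subsection{Lower Bound on the Weight of a Chain}\label{app:valid}

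We prove Proposition~\ref{prop:valid}. Let $b$ be the polygon of the chain, and interpolate the $p_i$ affinely along it. The vertices are within $h$ of $M$, so $K\dist(b,M)\le2\eta^3$ and Proposition~\ref{prop:length} applies with $\alpha=\eta/2$. By \eqref{eq:depth}, $\dist(z_i,M)\le(1+\eta^3)\rho_X(z_i)$. Since $\|\pi z_i-\pi z_{i+1}\|\le2l_i$, inequality \eqref{eq:convex} gives
\[
\dist(b,M)\le(1+\eta^3)\rho_i+l_i^2/\tau
\]
on edge $i$. We have $(1+\eta/2)(1+\eta^3)\le1+\eta$. The term $l_i^2/\tau$ adds at most $2K^2l_i^2\le K^2l_i^2/(2\eta)$ to the bracket in \eqref{eq:length}. Comparing with Definition~\ref{def:chain} gives the claim.\qed

\subsection{Polygons Along a Tame Curve}

Put $\delta=\eta\eps$. A set $Z$ \emph{follows} a curve if every subarc of length $\delta$ passes within $\delta^2$ of a point of $Z$.

\begin{lemma}\label{lem:polygon}
Suppose that $Z$ follows a tame curve $\gamma$ of length $\ell\ge9\delta$. There are parameters $0=s_0<\dots<s_k=\ell$, with $k\ge4$ and gaps in $[\delta/2,6\delta]$, and points $z_0=\gamma(0)$, $z_1,\dots,z_{k-1}\in Z$, $z_k=\gamma(\ell)$, such that $\|z_i-\gamma(s_i)\|\le\delta^2$ and
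\[
\|z_{i+1}-z_i\|=(1+O(\delta^2))(s_{i+1}-s_i),\qquad w_f(z_i,z_{i+1})=(1+O(\delta^2))\int_{s_i}^{s_{i+1}}f(\gamma).
\]
\end{lemma}

\begin{proof}
Cut $\gamma$ into $\lfloor\ell/(3\delta)\rfloor$ equal arcs, whose length is in $[3\delta,4\delta]$. For arc $i$, choose $z_i\in Z$ within $\delta^2$ of its middle third, and let $\gamma(s_i)$ be a point of the arc nearest to $z_i$. This point is within $O(\delta^2)$ of the middle third. The bounds on the gaps follow, and $z_i-\gamma(s_i)\perp\dot\gamma(s_i)$.

The tangent turns by $O(\delta)$ between $s_i$ and $s_{i+1}$. So the component of $z_{i+1}-z_i$ along $\dot\gamma(s_i)$ is $s_{i+1}-s_i+O(\delta^3)$, and its normal component is $O(\delta^2)$. This gives the first estimate. The segment, parameterized affinely by $[s_i,s_{i+1}]$, stays within $O(\delta^2)$ of $\gamma(s)$, which gives the second.
\end{proof}

\section{Probabilistic Technical Proofs}

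\subsection{Depth Along Tame Curves}\label{app:depth}

We prove Proposition~\ref{prop:depth}. A function
\[
\phi(z)=r+\langle v,z-z_0\rangle-\frac{\|z-z_0\|^2}{2\tau},\qquad r\ge0,\quad\|v\|\le1,
\]
is called \emph{light}, with base $z_0$ and height $r$, if $\mu(\phi>0)\le C_0\eps^{2d-1}$. If $r=\rho_X(z_0)$ and $v$ is a maximizer in the definition of the depth, then $\{\phi>0\}$ is a possibly empty open ball that misses $X$. So on $\Omega$, every $z_0$ is the base of a light function of height $\rho_X(z_0)$.

A light function is concave, and $2$-Lipschitz on $B(z_0,\tau)$. Let $t$ be small. If $k$ points of $M\cap B(z_0,\tau/2)$ are $t$-separated and satisfy $\phi\ge t$, the balls of radius $t/2$ around them are disjoint and lie in $\{\phi>0\}$. Hence
\begin{equation}\label{eq:packing}
k\,t^d\le C\eps^{2d-1}.
\end{equation}

\paragraph{Step 1: height and slope.} Let $\phi$ be light with base $z_0=\gamma(s_0)$, where $\gamma$ is tame and $s_0\in I_\theta$. Put $e=\dot\gamma(s_0)$. We claim that
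\begin{equation}\label{eq:slope}
r\le C\eps^2,\qquad|\langle v,e\rangle|\le C\eps .
\end{equation}
Reversing $\gamma$ if necessary, assume $\langle v,e\rangle\ge0$. For $s\in[\theta\eps/2,\theta\eps]$,
\[
\phi(\gamma(s_0+s))\ge r+\langle v,e\rangle\theta\eps/2-C\eps^2.
\]
If the right side is at least $R\eps^2$, then \eqref{eq:packing} applies with $t=R\eps^2$ and $k\ge c/(R\eps)$, and gives $R^{d-1}\le C$. This is false for a large constant $R$, which proves \eqref{eq:slope}.

On $\Omega$, apply this to the function given by the depth at $z_0$. Let $z=\gamma(s_0+s)$ with $|s|\le\theta\eps$. Then $\phi(z)\ge r-C\eps|s|$, and $v'=\nabla\phi(z)$ has norm at most $a=1+|s|/\tau$. For $x\in X$, expanding $\phi(x)\le0$ around $z$ gives
\[
\phi(z)\le\langle v',z-x\rangle+\frac{\|z-x\|^2}{2\tau}\le a\Big(\Big\langle\frac{v'}a,z-x\Big\rangle+\frac{\|z-x\|^2}{2\tau}\Big).
\]
So $\rho_X(z)\ge\phi(z)/a\ge\rho_X(z_0)-C\eps|s|$. This proves (i).

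\paragraph{Step 2: light functions occur only at sharp edges.} Fix $\sigma\in(0,1)$. Constants may depend on $\sigma$ until the end of Step 4. In the setting of \eqref{eq:slope}, suppose that $r\ge\sigma\eps^2$, and write $y^\perp$ for the component of $y$ orthogonal to $e$. We claim that there are constants $c_1,C_1>0$ with
\begin{equation}\label{eq:edge}
\langle v,y\rangle+c_1\|y^\perp\|\le C_1(\|y\|^2+\eps^2)\qquad\text{whenever }z_0+y\in M.
\end{equation}
Let $R\ge4$ be a large constant; below, $c$ and $C$ do not depend on $R$. If $\|y^\perp\|\le R\eps^2$, then \eqref{eq:edge} follows from \eqref{eq:slope}. It thus suffices to rule out a point $z_0+y\in M$ with
\[
\|y^\perp\|>R\eps^2\qquad\text{and}\qquad\langle v,y\rangle+\frac\sigma{4R}\|y^\perp\|>\frac R\tau\|y\|^2.
\]
Given such a point, put $t=R\eps^2/\|y^\perp\|<1$. Then
\begin{equation}\label{eq:contra}
Rt\|y\|^2/\tau<t\langle v,y\rangle+\sigma\eps^2/4.
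\end{equation}
By \eqref{eq:slope}, $t\langle v,y\rangle\le C\eps t\|y\|+R\eps^2\le t\|y\|^2/\tau+(R+C)\eps^2$. It follows that $t\|y\|^2\le C\eps^2$.

Let $z_1=z_0+y_1=\pi(z_0+ty)$. By \eqref{eq:convex}, $\|y_1-ty\|\le t\|y\|^2/\tau$, so $\|y_1^\perp\|\ge(R-C)\eps^2$. Also $\|y_1\|\le2t\|y\|\le C\eps$. By \eqref{eq:contra},
\[
\phi(z_1)\ge r+t\langle v,y\rangle-3t\|y\|^2/\tau\ge3\sigma\eps^2/4.
\]

For a small constant $c'\le\theta/2$, consider the planar trapezoid
\[
P=\{z_0+(1-a)se+ay_1:\ 0\le s\le c'\eps,\ 0\le a\le c'\}.
\]
By \eqref{eq:slope} and concavity, $\phi\ge3\sigma\eps^2/4$ on $P$ if $c'$ is small. Applying \eqref{eq:convex} to $\gamma(s_0+s)$ and $z_1$ shows that every point of $P$ is within $Cc'\eps^2$ of $M$. Choose $c'$, independently of $R$, so that this is at most $\sigma\eps^2/8$.

The area of $P$ is at least $c(R-C)\eps^3$, so $P$ contains at least $c(R-C)/\eps$ points that are $\sigma\eps^2$-separated. Their projections onto $M$ are $\sigma\eps^2/2$-separated and satisfy $\phi\ge\sigma\eps^2/2$. For large $R$ this contradicts \eqref{eq:packing}, and \eqref{eq:edge} is proved.

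\paragraph{Step 3: covering the sharp edges.} Call a tame curve of length at most $A\eps$ \emph{exposed} if some point of its $\theta$-inner part is the base of a light function of height at least $\sigma\eps^2$. This notion does not involve the sample. We claim that there are $O(1/\eps)$ cylinders, of length $O(\eps)$ and radius $O(\eps^2)$, such that each exposed curve lies in one of them.

For each exposed curve $\gamma$, choose $z_0,e,v$ as in Step 2. With $a=1/(4C_1)$, put
\[
W_\gamma=\{z_0+av+g:\ \|g^\perp\|\le ac_1/2,\ |\langle g,e\rangle|\le\eps\}.
\]
For $q=z_0+av+g\in W_\gamma$ and $z=z_0+y\in M$, inequality \eqref{eq:edge} gives
\begin{equation}\label{eq:growth}
\|z-q\|^2-\|z_0-q\|^2=\|y\|^2-2\langle av+g,y\rangle\ge\tfrac14\|y\|^2+ac_1\|y^\perp\|-5\eps^2.
\end{equation}
If $z$ lies on $\gamma$, then $\|y\|\le A\eps$ and $\|y^\perp\|\le C\eps^2$, so the left side is at most $C\eps^2$ by \eqref{eq:slope}.

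The sets $W_\gamma$ have volume at least $c\eps$ and lie in a common ball of bounded radius. A maximal disjoint subfamily therefore has $O(1/\eps)$ members. Let $\gamma'$ be exposed, with chosen base $z_0'$. There is a point $q\in W_{\gamma'}\cap W_\gamma$ for some member $W_\gamma$. For $z$ on $\gamma'$, the two bounds above, applied to $\gamma'$, give
\[
\|z-q\|^2\le\|z_0'-q\|^2+C\eps^2\le\|z_0-q\|^2+(C+5)\eps^2.
\]
Now \eqref{eq:growth} for $\gamma$ gives $\|z-z_0\|=O(\eps)$ and $\|(z-z_0)^\perp\|=O(\eps^2)$. This proves the claim.

\paragraph{Step 4: the union bound.} An exposed curve has length at least $2\theta\eps$ and bounded curvature. It is therefore a graph of slope $O(\eps)$ over the axis of its cylinder. For each cylinder, consider $O(1)$ consecutive slabs $S$ of thickness $\sigma\eps$, orthogonal to the axis and covering the cylinder. Rescale the axis by $1/\eps$ and the other directions by $1/\eps^2$. By the Arzel\`a--Ascoli theorem, the arcs along which exposed curves of the cylinder cross $S$ completely have a net of bounded size, made of such arcs, with precision $\sigma\eps^2$ in the original Hausdorff distance.

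A \emph{test set} is a union $\bigcup_S(S\cap\omega_S^{r_S})$ over some slabs of one cylinder. Here $\omega_S$ belongs to the net of $S$, and $r_S$ is a nonnegative integer multiple of $\sigma\eps^2$ not exceeding the height bound in \eqref{eq:slope}. There are $O(1/\eps)$ test sets. Apply Lemma~\ref{lem:tube} to the part of $\omega_S$ farther than $r_S$ from the faces of $S$. It shows that the test set has mass at least
\[
(1-o(1))\,\beta_dL^{-d}\,\sigma\eps\sum_Sr_S^{d-1}.
\]
A set of mass at least $(1+\sigma)\eps^{2d-1}/(2d-1)$ misses $X$ with probability at most $n^{-(1+\sigma-o(1))/(2d-1)}=o(\eps)$. So with probability $1-o(1)$, every test set that misses $X$ satisfies
\begin{equation}\label{eq:test}
\sigma\eps\sum_Sr_S^{d-1}\le(1+2\sigma)\,m_*\eps^{2d-1}.
\end{equation}

\paragraph{Step 5: conclusion.} Assume that this event and $\Omega$ hold. The constants in this step do not depend on $\sigma$. If $\gamma$ is not exposed, then $\rho_X(\gamma)<\sigma\eps^2$ on $I_\theta$, and the integral in (ii) is at most $A\sigma\eps^{2d-1}$.

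Suppose that $\gamma$ is exposed. Its inner part crosses at most $A/\sigma$ slabs completely, along arcs of length $(1+o(1))\sigma\eps$. The remainder has length $O(\sigma\eps)$. Let $\bar r_S$ be the maximal depth on the arc in $S$. By (i) and \eqref{eq:depth}, the offset of this arc of radius $(\bar r_S-C\sigma\eps^2)_+$ misses $X$. Passing to the net and rounding the radii down gives a test set that misses $X$, with $r_S\ge\bar r_S-(C+2)\sigma\eps^2$. Since $\bar r_S=O(\eps^2)$, we have $\bar r_S^{\,d-1}\le r_S^{d-1}+O(\sigma)\eps^{2d-2}$. By \eqref{eq:test},
\[
\int_{I_\theta}\rho_X(\gamma)^{d-1}\le(m_*+O(\sigma))\,\eps^{2d-1}.
\]
Taking $\sigma$ small enough proves (ii).\qed

\subsection{Error of the Polygonal Metric}\label{app:Delta}

We first convert a curve and a function $p$ into a chain.

\begin{lemma}\label{lem:discrete}
Fix $\theta\in(0,1]$ and $B>0$. Let $\gamma:[0,\ell]\to M$ be a tame curve from $x$ to $y$. Let $p:[0,\ell]\to[-B\eps,B\eps]$ be Lipschitz, with $-K\le\dot p\le0$ on $I_\theta$ and $\dot p=-3K/2$ elsewhere. On $\Omega$,
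\[
\oD_X(x,y)\le\int_0^\ell f(\gamma)\Big[1+(K+\dot p)_+\,\rho_X(\gamma)+\frac{p^2}2+o(\eps^2)\Big].
\]
\end{lemma}

\begin{proof}
If $\ell<9\delta$, use the chain with one edge. We have $w_f(x,y)\le(1+O(\ell^2))|\gamma|_f$, and $\ell^2/\eta=o(\eps^2)$.

Otherwise, we check that $X+G_N$ follows $\gamma$. Take a subarc of length $\delta$ and put $r=R\eps^2/\eta$. The $r$-offset of its chord contains at least $c\delta/r$ disjoint balls of radius $r/2$ centered on $\gamma$. Its mass is thus at least $cR^{d-1}\eta^{2-d}\eps^{2d-1}$, and for a large constant $R$ it meets $X$. So some point of the subarc is within $2r$ of $X$. That point is within $O(\eta^4r)=o(\delta^2)$ of $X+G_N$.

Take $s_i,z_i$ from Lemma~\ref{lem:polygon}. For $0<i<k$, round $p(s_i)$ down to $p_i\in G_1$ in a common lattice of mesh $O(\eta^4\eps)=o(\delta)$. Define $p_0,p_k$ as Definition~\ref{def:chain} requires. On an interior edge, $(p_i-p_{i+1})/l_i$ is nonnegative and differs by $o(1)$ from the mean of $-\dot p$ over $[s_i,s_{i+1}]$. We therefore have a chain.

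If $[s_i,s_{i+1}]$ misses $I_\theta$, the coefficient of $\rho_i$ in the weight is zero. Otherwise this interval lies in $I_{\theta/2}$. Proposition~\ref{prop:depth}(i) then gives $\rho_i=\rho_X(\gamma(s))+o(\eps^2)=O(\eps^2)$ throughout the interval, and by Jensen's inequality the coefficient is at most the mean of $(K+\dot p)_+$ plus $o(1)$. On every edge, $p_i^2\vee p_{i+1}^2=p(s)^2+o(\eps^2)$ and $l_i^2/\eta=o(\eps^2)$. Summing the weights proves the lemma.
\end{proof}

We now prove Proposition~\ref{prop:Delta}. Fix $A\ge4$ and $\theta\le1$, and let $\gamma$ be a geodesic from $x$ to $y$ of length $\ell$. We apply Lemma~\ref{lem:discrete}, specifying $p$ on $I_\theta$ and extending it with slope $-3K/2$.

\paragraph{Short geodesics.} If $\ell\le2\theta\eps$, take $p(s)=-3Ks/2$. On $\Omega$ this gives $E(x,y)\le(5K^2\theta^2+o(1))\eps^2$.

For larger $\ell$, taking $p=0$ on $I_\theta$ and using Proposition~\ref{prop:depth}(i) gives $E(x,y)=O(\eps^2)$. Hence $\Delta=O(\eps^2)$ on $\Omega$. From now on, assume also the event of Proposition~\ref{prop:depth}(ii), and put $m=(m_*+\theta)\eps^{2d-1}$.

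\paragraph{Long geodesics.} If $\ell>A\eps$, take $p=0$ on $I_\theta$, and cut $I_\theta$ into intervals with lengths in $[A\eps/4,A\eps/2]$. Each is the $\theta$-inner part of a subarc of length at most $A\eps$. By H\"older's inequality, the mean depth on it is at most $(4m/(A\eps))^{1/(d-1)}$. As $f$ varies on it by a factor $1+O(\eps)$, we get
\[
E(x,y)\le C\big(A^{-1/(d-1)}+\theta^2\big)\eps^2,
\]
with $C$ independent of $A$ and $\theta$.

\paragraph{Intermediate geodesics.} If $2\theta\eps<\ell\le A\eps$, take on $I_\theta$ the function $p$ of Lemma~\ref{lem:profile}(i). Then $|p|\le2K\ell$ on $[0,\ell]$, so the two end intervals contribute at most $4K^2\ell^2\theta\eps$ to $\int p^2/2$. Therefore
\[
E(x,y)\le\Lambda_d(K^dm)^{2/(2d-1)}+4K^2A\theta\eps^2+o(\eps^2).
\]
Choosing first $A$ large and then $\theta$ small proves both assertions, with $a=2\theta$.\qed

\subsection{Estimation of the Worst Error}\label{app:holdout}

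We prove Proposition~\ref{prop:holdout}. Proposition~\ref{prop:valid} gives $\oD_Y\ge D$, so $\widehat\Delta\le\Delta$. Condition on a sample $X$ for which $\Omega_\xi$ holds. We may assume $\Delta>\xi\eps^2$. Choose $x,y$ with $E(x,y)>\max(\xi\eps^2,\Delta-\eps^3)$, and a geodesic $\gamma$ between them. Its length lies in $[a\eps,A\eps]$. Multiplying $f$ by a constant, assume $f(x)=1$, so that $D(x,y)$ is of order $\eps$.

\paragraph{The held-out sample is accurate along $\gamma$.} Cut $\gamma$ into $O(1/\eta)$ arcs with lengths in $[\delta/4,\delta/2]$. By \eqref{eq:standard}, the $\delta^2$-offset of each has mass at least $c\delta^{2d-1}$. So $Y$ follows $\gamma$ with conditional probability at least
\[
1-C\eta^{-1}\exp(-c\eta^{2d}\log n)=1-o(1).
\]
Assume that it does. Let $x',y'\in Y$ be the first and last interior vertices of the polygon of Lemma~\ref{lem:polygon}, and put $S=w_f(x,x')+w_f(y',y)$. The part of the polygon from $x'$ to $y'$, with $p_i=0$ at its interior vertices, is a chain over $Y$. Since $\rho_Y$ vanishes on $Y$,
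\begin{equation}\label{eq:Y}
\oD_Y(x',y')+S\le D(x,y)+o(\eps^3).
\end{equation}

\paragraph{Moving the endpoints.} Take an optimal chain $(z_i,p_i)$ over $X$ from $x'$ to $y'$. Its weight is at most $(1+O(\eps^2))D(x',y')=O(\eps)$. A path of length $l$ starting at $x'$ has conformal length at least $f(x')\int_0^le^{-\lambda s}\dd s$. The polygon of the chain thus has length $O(\eps)$, and $f=1+O(\eps)$ on it.

Proposition~\ref{prop:valid} now gives $\sum l_i^3=O(\eta\eps^3)$, so every edge has length $O(\eta^{1/3}\eps)$. In particular there are at least two edges. By \eqref{eq:short}, the polygon has conformal length at least $(1-O(\eps^2))D(x',y')$. Comparing this with the weight shows that $\min|p_i|=O(\eps)$. Since $|p_i-p_{i+1}|\le2Kl_i$, all the $p_i$ are $O(\eps)$.

Replace $z_0=x'$ by $x$, and adjust $p_0$ accordingly. Before and after this change, the first edge has length $l=O(\eta^{1/3}\eps)$ and weight
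\[
w_f(z_0,z_1)+K^2l^3/\eta+o(\eps^3).
\]
The length changes by $O(\eta\eps)$, so $l^3/\eta$ changes by $O(\eta^{2/3}\eps^3)$. Applying \eqref{eq:short} to the convex domain $[x,z_1]$ gives
\[
w_f(x,z_1)\le w_f(x,x')+w_f(x',z_1)+o(\eps^3).
\]
Treating the last edge in the same way, we obtain
\begin{equation}\label{eq:X}
\oD_X(x,y)\le\oD_X(x',y')+S+o(\eps^3).
\end{equation}

By \eqref{eq:Y} and \eqref{eq:X},
\[
\oD_X(x',y')-\oD_Y(x',y')\ge\oD_X(x,y)-D(x,y)-o(\eps^3)\ge(\Delta-o(\eps^2))D(x,y).
\]
Divide by $\oD_Y(x',y')\le(1+o(1))D(x,y)$ and use $\Delta=O(\eps^2)$. This gives $\widehat\Delta\ge\Delta-o(\eps^2)$.\qed

\subsection{Minimax Lower Bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Fix a small $\xi>0$. We build the measures in the plane $\RR^2\subset\RR^N$, with coordinates $(s,t)$, and position them afterward.

\paragraph{The domains.} Take $U$ from Lemma~\ref{lem:profile}(ii). Put $u(s)=K\ell^2U(s/\ell)$, where $\ell$ is chosen so that
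\[
\int_0^\ell u^{d-1}=(1+\xi)^{-3}m_*\eps^{2d-1}.
\]
Then $\ell$ is of order $\eps$, and \eqref{eq:scaling} gives
\begin{equation}\label{eq:gain}
\frac1\ell\int_0^\ell\Big(Ku-\frac{\dot u^2}2\Big)=2(1+\xi)^{-6/(2d-1)}\psi_n.
\end{equation}
Let $J=\lceil1/(\ell\log n)\rceil$ and $b=J\ell\sim1/\log n$. Extend $u$ periodically to $[0,b]$, and put $T_j=[(j-1)\ell,j\ell]$ for $1\le j\le J$. Define $g\in C^{1,1}[0,b]$ by $g(0)=\dot g(0)=0$ and $\ddot g=1/\tau+\ddot u$ inside each $T_j$. Then $\dot g=O(b)$. Set $g_0=g$ and $g_j=g-u\mathbf 1_{T_j}$, and define
\[
M_j=\{0\le s\le b,\ -b\le t\le g_j(s)\},\qquad M_*=\{0\le s\le b,\ -b\le t\le g(s)-u(s)\}.
\]
The \emph{caps} $P_j=M_0\setminus M_j$, for $j\ge1$, are disjoint.

Federer's criterion \cite[Theorem 4.18]{F} says that a closed set has reach at least $\tau$ if, for all its points $z,z'$, the vector $z'-z$ is within $\|z'-z\|^2/(2\tau)$ of the tangent cone at $z$. We have $\ddot g_j\le1/\tau$ inside each interval, and the jumps of $\dot g_j$ are downward. So $g_j-s^2/(2\tau)$ is concave. If $z$ is on the graph of $g_j$, lowering $z'-z$ by $(s'-s)^2/(2\tau)$ therefore puts it in the tangent cone. At other points $z$, it is already in the cone. Thus every $M_j$ has reach at least $\tau$. Since $\ddot g\le1/\tau-c_dK\le1/\tau'$, the set $M_0$ has reach at least $\tau'$.

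\paragraph{The measures.} Let $\nu$ satisfy \eqref{eq:beta} and have mass at most $(1+\xi)\beta_d$. An atom at $1$ does not contribute to \eqref{eq:beta}, so we assume that there is none. Let $\mu_{\rm cap}$ be the image of
\[
(1+\xi)L^{-d}u(s)^{d-1}\dd s\dd\nu(t)\qquad\text{under}\qquad\Phi(s,t)=(s,g(s)-tu(s)).
\]
All caps have the same mass
\[
q\le\frac{\log n}{(1+\xi)(2d-1)n},
\]
and $Jq\to0$. Let $\mu_*$ be the uniform probability on $M_*$. Put $\mu_0=\mu_{\rm cap}+(1-Jq)\mu_*$ and $\mu_j=\mu_0(\cdot\mid M_j)$.

We check \eqref{eq:standard}. Let $z=\Phi(s_0,a)\in P_i$ and $u_0=u(s_0)$. The vertical distance from $z$ to $M_*$ is $r_z=(1-a)u_0$. Let $r\le r_z$. Since $g$ and $u$ have slope $O(b)$, the map $\Phi$ sends
\[
\{(s,t):\ 0\le t<1,\ (s-s_0)^2+u_0^2(t-a)^2<(1-Cb)^2r^2\}
\]
into $B(z,r)\cap P_i$, and $u(s)\ge(1-Cb)u_0$ on this set. By \eqref{eq:beta},
\[
\mu_{\rm cap}(B(z,r)\cap P_i)\ge(1+\xi)(1-O(b))(r/L)^d.
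\]
Hence $P_i$ alone gives $B(z,r)$ a mass at least $(r/L)^d$ for all $r\le(1+\xi/2)^{1/d}r_z$.

For larger $r\le2b$, and also when $z\in M_*$ and $r\le2b$, the ball $B(z,r)$ contains a ball of radius $cr$ centered in $M_*$. The set $M_*$ is a uniformly bi-Lipschitz image of a square of side $b$. So $M_*$ gives $B(z,r)$ a mass at least $c(r/b)^2\ge(r/L)^d$, because $d\ge2$ and $b\to0$. Balls of radius greater than $2b$ contain all of $M_0$. Since $\mu_j\ge\mu_0$ on $M_j$, we conclude that $\mu_j\in\cM(d,L,\tau)$, with support $M_j$, and that $\mu_0\in\cM(d,L,\tau')$.

\paragraph{Positioning.} Let $\gamma_j$ be the graph of $g$ over $T_j$, with endpoints $x_j,y_j$. Wherever the construction is placed in $\RR^N$, a geodesic $\omega_j$ of $M_j$ from $x_j$ to $y_j$ is tame. Its length is $O(\eps)$, by comparison with the graph of $g_j$. The tangents of $\omega_j$ and $\gamma_j$ are thus within $O(\eps)$ of the direction of their common chord. So $\omega_j$ is the graph of $g-v_j$ over $T_j$, where $v_j$ vanishes at both ends and
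\[
u\le v_j\le B\eps^2,\qquad|\dot v_j|\le B\eps,
\]
with $B$ independent of the placement.

Let $\varphi=\log f$. Since $\lambda=\operatorname{ess\,sup}\|\nabla\varphi\|$, there is a Lebesgue point of $\nabla\varphi$ at which the gradient has norm $\lambda'\ge\lambda-\xi$. Choose orthonormal coordinates with this point as the origin and $\nabla\varphi(0)=-\lambda'e_2$, where $e_2$ is the direction of $t$. For $z\in B(0,b)\subset\RR^N$, put
\[
H_j(z)=\int_{T_j}\int_0^{B\eps^2}\big|\partial_2\varphi\big(z+(s,g(s)-t)\big)+\lambda'\big|\dd t\dd s.
\]
By Fubini's theorem, the mean of $H_j$ over $B(0,b)$ is at most $C\eps^3$ times the mean of $\|\nabla\varphi-\nabla\varphi(0)\|$ over $B(0,3b)$. This is $o(\eps^3)$, uniformly in $j$. By Markov's inequality, there are a point $z$ and a set $\mathcal J$ of at least $J/2$ indices with $\max_{j\in\mathcal J}H_j(z)=o(\eps^3)$. Translate the construction, together with the coordinates $(s,t)$, by this $z$.

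\paragraph{Separation of the distances.} Let $j\in\mathcal J$, $v=v_j$ and $F(s)=f(s,g(s))$. On $T_j$ we have $F=(1+O(\eps))f(x_j)$ and
\begin{align*}
f(s,g-v)&=F\big(1+\lambda'v+\chi\big),\qquad\text{where }\int_{T_j}|\chi|=o(\eps^3),\\
\sqrt{1+(\dot g-\dot v)^2}&=\sqrt{1+\dot g^2}-\frac{\dot g\,\dot v}{\sqrt{1+\dot g^2}}+(1+o(1))\frac{\dot v^2}2.
\end{align*}
Multiply these expansions, integrate, and subtract $|\gamma_j|_f$. In the term linear in $\dot v$, replacing $F$ by $f(x_j)$ costs $O(b\eps^3)f(x_j)$. Integrating that term by parts, we find
\begin{align*}
\frac{|\omega_j|_f-|\gamma_j|_f}{f(x_j)}&=\int_{T_j}\Big((\lambda'+\ddot g)v+\frac{\dot v^2}2\Big)+o(\eps^3)\\
&=\int_{T_j}\Big(\Big(\lambda'+\frac1\tau\Big)v-\frac{\dot u^2}2+\frac{(\dot v-\dot u)^2}2\Big)+o(\eps^3)\\
&\ge\int_{T_j}\Big((K-\xi)u-\frac{\dot u^2}2\Big)+o(\eps^3).
\end{align*}
Also $D_{M_0,f}(x_j,y_j)\le|\gamma_j|_f=(1+o(1))f(x_j)\ell$. By \eqref{eq:gain}, for large $n$,
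\[
1-\frac{D_{M_0,f}(x_j,y_j)}{D_{M_j,f}(x_j,y_j)}\ge\Gamma:=(2-C\xi)\psi_n,
\]
with $C$ independent of $\xi$. The quantity $|a-a'|/(a\vee a')=1-e^{-|\log(a/a')|}$ satisfies the triangle inequality. Writing $\cL_j=\cL_{M_j}(\widehat D)$, every estimator therefore satisfies $\cL_0+\cL_j\ge\Gamma$ for all $j\in\mathcal J$ and all samples.

\paragraph{Indistinguishability.} Let $\EE_j$ denote expectation under $\mu_j^{\otimes n}$. The likelihood ratio of $\mu_j^{\otimes n}$ to $\mu_0^{\otimes n}$ is
\[
Z_j=(1-q)^{-n}\,\mathbf 1\{\text{no sample point lies in }P_j\}.
\]
Under $\mu_0^{\otimes n}$, the $Z_j$ have mean $1$, and their covariances are nonpositive because $1-2q\le(1-q)^2$. Their average $Z$ over $\mathcal J$ thus has variance at most $2(1-q)^{-n}/J$. This tends to $0$, since
\[
(1-q)^{-n}\le n^{\frac1{(1+\xi)(2d-1)}+o(1)}\qquad\text{and}\qquad J=n^{\frac1{2d-1}-o(1)}.
\]
Consequently
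\begin{align*}
R_n(\widehat D;\tau')+R_n(\widehat D;\tau)&\ge\EE_0\cL_0+\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\EE_j\cL_j
\ge\EE_0\big[\cL_0+Z(\Gamma-\cL_0)_+\big]\\
&\ge\Gamma\,\EE_0[1\wedge Z]=(1-o(1))\Gamma,
\end{align*}
uniformly in $\widehat D$. Letting $\xi\to0$ completes the proof.\qed

\end{document}
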